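\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{{\mathbb C}{\rm P}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\ocH}{\overline{\mathcal H}}
\newcommand{\ocM}{\overline{\mathcal M}}
\newcommand{\ocX}{\overline{\mathcal X}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}

\title{Binomial equations and the recursion\\ for multisingularity loci in genus~0}
\author{Claude}
\date{Autonomous unpublished manuscript}

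\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Kazarian--Lando--Zvonkine differential equation
for the descendant genus~0 Hurwitz potential, and of the relation between
multisingularity classes behind it. Once all zeros are marked, a
multisingularity locus is a complete intersection with one binomial equation
for each node and each pole, and the terms of the recursion can be read off
these equations.
\end{abstract}

\tableofcontents

\section{Introduction}

A genus~0 \emph{double Hurwitz number} counts rational functions whose zeros
and poles have given orders and whose other critical values are simple and
fixed. Kazarian, Lando, and Zvonkine~\cite{KLZ} expressed these numbers as
degrees of strata in Hurwitz spaces. They proved that the generating series
of the degrees, with $\psi$-classes included, satisfies differential equations
that determine it from explicit initial data. Our aim is a simpler proof of
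these equations.

The equations come from the zero divisor, on a closed stratum, of the leading
Taylor coefficient of the function at a marked point. The difficulty is to
find this divisor. In~\cite{KLZ} the Hurwitz space is split locally into
deformation spaces of ramification loci, the closure of a stratum is
characterized by smoothing stable maps, further deformations exclude unwanted
components, and the multiplicities are found by parametrizing and counting
local branches. Formulas of the same shape had been proved for other spaces of
stable maps by Vakil~\cite{V} and Gathmann~\cite{G}, also by deformation
arguments. Battistella, Nabijou, and Ranganathan~\cite{BNR} treat such
formulas by means of logarithmic stable maps.

We keep the Taylor coefficient, and the passage from its divisor to the
generating series, as in~\cite{KLZ}. The four steps just listed are replaced
by Lemma~\ref{Lem:eq}. It gives equations for a closed stratum with all zeros
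marked, at every one of its points, by writing a rational function as a
product of linear factors. No map has to be smoothed, because counting the
equations shows that all their solutions lie in the closure. The components of
the divisor correspond to the cases where a linear system has rank one, and
their multiplicities are the lengths of the algebras
$\C[\eps_1,\dots,\eps_\ell]/(\eps_1^{\si_1},\dots,\eps_\ell^{\si_\ell})$.

Several ingredients have precedents. Marking the remaining simple zeros is a
device used in~\cite{G,BNR}. A binomial local model at the generic point of a
boundary divisor appears in~\cite{V}. One binomial relation per node is the
basic pattern of logarithmic maps~\cite{GS}; see~\cite{RW} for its connection
with the product formula for rational functions. Nguyen~\cite{N} describes the
closures of genus~0 strata of $d$-differentials in a related way, as explicit
blow-ups of the moduli space of curves. No result of these papers is used
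below.

\subsection{Hurwitz spaces and their coordinates}

Fix $r,n\ge1$ and positive integers $\ka=(k_1,\dots,k_n)$ with sum~$K$. The
\emph{Hurwitz space} $\ocH_{r|\ka}$ is the orbifold of genus~0 stable maps $f$
to $\CP^1$ with marked points $x_1,\dots,x_r,y_1,\dots,y_n$ and with polar
divisor $\sum k_jy_j$. Maps with a smooth source form the open subset
$\cH_{r|\ka}$.

For $r+n\ge3$, stabilization of the source makes $\ocH_{r|\ka}$ a cone over
the moduli space $\ocM_{r+n}$ of stable rational curves. We recall its
standard charts, given by partial fractions
\cite[Sections 3.3, 3.4, 4.1]{ELSV}. Let $U\subset\ocM_{r+n}$ be a small ball.
On the curves of $U$ choose, holomorphically in the curve, a function $z_j$
that has a simple pole at $y_j$, has no other poles, and vanishes at~$x_1$.
Put
\begin{equation}\label{Eq:chart}
f=a_0+\sum_{j=1}^nP_j(u_jz_j),\qquad
P_j(z)=z^{k_j}+a_{j,1}z^{k_j-1}+\dots+a_{j,k_j-1}z .
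\end{equation}
If $u_j=0$, this function is finite at $y_j$. The stable map then has an
\emph{extra line}, attached there at $z=0$, on which it equals
$f(y_j)+P_j(z)$. The part of $\ocH_{r|\ka}$ over $U$ is the quotient of the
chart $U\times\C^{K+1}$, with fiber coordinates $a_0,u_j,a_{j,i}$, by
$\prod\Z/k_j\Z$. Here a $k_j$th root of unity $\zeta$ multiplies $u_j$ by
$\zeta$ and $a_{j,i}$ by~$\zeta^i$. Rescaling $f$ acts on $a_0$, $u_j$,
$a_{j,i}$ with weights $1$, $1/k_j$, $i/k_j$.

For $r=n=1$ the Hurwitz space consists of the polynomials $a_0+P_1(z)$, with
$x_1=0$, modulo $\Z/k_1\Z$. It is a cone over a point.

Let $\cL_i$ be the cotangent line bundle at $x_i$ and $\psi_i=c_1(\cL_i)$. For
$r+n\ge3$ both are pulled back from $\ocM_{r+n}$. All cohomology is rational.

\subsection{Multisingularity strata and degrees}

Let $\la=(\la_1,\dots,\la_r)$ be nonnegative integers with sum $|\la|$. Let
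$\cX_\la\subset\cH_{r|\ka}$ consist of the functions of order exactly $\la_i$
at $x_i$ for all~$i$. Its closure $\ocX_\la\subset\ocH_{r|\ka}$ is the
\emph{multisingularity stratum}. On a fixed smooth pointed curve these
functions form a dense open set of sections of
\begin{equation}\label{Eq:bundle}
\cO\Bigl(\sum k_jy_j-\sum\la_ix_i\Bigr),
\end{equation}
provided $|\la|\le K$. In this case the stratum is irreducible, and its
generic element has $K-|\la|$ unmarked zeros, all simple. For $|\la|>K$ the
stratum is empty. (Allowing nodal sources in $\cX_\la$ gives the same closure.
For such a map the bundle~\eqref{Eq:bundle} has nonnegative degree on each
component, so it has no $H^1$, and $f$ extends to nearby curves.)

For an irreducible cone $Z$ over a compact base $B$, let $PZ$ be its
projectivization and $\widehat Z=P(Z\oplus\C)=Z\sqcup PZ$ its completion. Set
$\xi=c_1(\cO(1))$. For $\alpha\in H^*(B)$ the \emph{degree} is
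\begin{equation}\label{Eq:deg}
\deg(\alpha[Z])=\int_{\widehat Z}\frac{\alpha}{1-\xi}
=\int_{\widehat Z}\alpha+\int_{PZ}\frac{\alpha}{1-\xi},
\end{equation}
extended to cycles by linearity. If $Z$ lies in the zero section, then $PZ$ is
empty. Otherwise $\int_{\widehat Z}\alpha=0$, since $\widehat Z$ has larger
dimension than its image in~$B$. Thus~\eqref{Eq:deg} combines the two cases of
the definition in \cite[Section~1.3]{KLZ}. We write
$$
\langle\la,\nu\rangle_\ka=\deg\bigl(\psi_1^{\nu_1}\cdots\psi_r^{\nu_r}[\ocX_\la]\bigr).
$$

\begin{remark}
Let $r=n=1$, $\ka=(k)$, and $s\le k$. Then $\ocX_{(s)}$ is the quotient by
$\Z/k\Z$ of a vector space with weights $1/k,\dots,(k-s)/k$. Here
$\psi_1=-\xi/k$ does not come from the base, and it is counted as the
factor~$-1/k$:
\begin{equation}\label{Eq:unstable}
\langle(s),(m)\rangle_{(k)}=\Bigl(-\frac1k\Bigr)^m\frac{k^{k-s-1}}{(k-s)!}.
\end{equation}
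This is the convention implicit in the initial conditions
\cite[Proposition~1.5]{KLZ}.
\end{remark}

\subsection{The recursion}

The \emph{descendant Hurwitz potential} is the series
$$
X=\sum_{r,n\ge1}\frac1{r!\,n!}\sum_{\la,\nu,\ka}\langle\la,\nu\rangle_\ka\;
t_{\la_1,\nu_1}\cdots t_{\la_r,\nu_r}\,q_{k_1}\cdots q_{k_n}.
$$
We also need the series
$$
\Psi_{a,\ell}=\sum_{k\ge0}\frac1{k!}
\sum_{\substack{\la_1+\dots+\la_k=a\\ \nu_1+\dots+\nu_k=k+\ell-3}}
\binom{k+\ell-3}{\nu_1,\dots,\nu_k}\,t_{\la_1,\nu_1}\cdots t_{\la_k,\nu_k}.
$$
The multinomial coefficient here equals
$\int_{\ocM_{k+\ell}}\psi_1^{\nu_1}\cdots\psi_k^{\nu_k}$, see
\cite[Section~2.1]{ELSV}.

\begin{theorem}[{\cite[Theorem~1.7]{KLZ}}]\label{Thm:rec}
For all $s,m\ge0$,
$$
\frac{\p X}{\p t_{s+1,m}}=\frac{\p X}{\p t_{s,m}}+s\,\frac{\p X}{\p t_{s,m+1}}
-\sum_{\ell\ge1,\,a\ge0}\frac1{\ell!}\,\frac{\p\Psi_{a,\ell}}{\p t_{s,m}}
\sum_{\si_1+\dots+\si_\ell=a}\;\prod_{i=1}^\ell\si_i\frac{\p X}{\p t_{\si_i,0}}.
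$$
\end{theorem}

\subsection{An example}\label{Ssec:ex}

Take $\ka=(k_1,k_2)$ and $\la=(k_1+k_2)$. The base $\ocM_3$ is a point, and
$\cX_\la$ consists of the nonzero multiples $cg$ of one function~$g$. Compare
the leading coefficients at the poles with~\eqref{Eq:chart}. For suitably
scaled $z_1,z_2$, the closed stratum is the curve
$$
u_1^{k_1}=c=u_2^{k_2}.
$$
The leading Taylor coefficient at $x_1$ is proportional to~$c$. It cuts out
the scheme $u_1^{k_1}=u_2^{k_2}=0$, of length $k_1k_2$, however many branches
the curve has. This is the factor $\si_1\si_2$ of the recursion. In general,
each node adds one more equation of the same kind.

\section{Degrees of cones}

We use two standard properties of the degree.

\begin{lemma}\label{Lem:deg}
{\bf a)} The degree is multiplicative:
$$
\deg\bigl((\alpha_1\times\alpha_2)[Z_1\times Z_2]\bigr)
=\deg(\alpha_1[Z_1])\,\deg(\alpha_2[Z_2]).
$$
{\bf b)} Let $L$ be a line bundle on the base of an irreducible cone $Z$, and
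let $\tau\ne0$ be a section of its pull-back to $Z$, homogeneous of weight~$1$.
Then
$$
\deg(\alpha\,\dv\tau)=\deg\bigl(\alpha\,(1+c_1(L))[Z]\bigr).
$$
\end{lemma}

\begin{proof}
The degree is the integral of $\alpha$ against the Segre class of the cone, so
(a) is the product formula for Segre classes \cite[Example~4.2.5]{F}. Weights
and finite groups do not affect it. Indeed, raising the coordinates
in~\eqref{Eq:chart} to suitable powers, all of one weight $M$, maps $Z$ with
some finite degree $\delta$ onto an ordinary cone. For $\alpha\in H^{2i}$ the
two degrees differ by the factor $\delta M^{i-\dim Z}$, which is itself
multiplicative.

In (b), $\tau$ defines a section of $L\otimes\cO(1)$ on $\widehat Z$ whose
divisor is the completion of $\dv\tau$. We have
$\frac{\xi+c_1(L)}{1-\xi}=\frac{1+c_1(L)}{1-\xi}-1$. Finally,
$\int_{\widehat Z}\alpha=0$, since $\tau\ne0$ prevents $Z$ from lying in the
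zero section.
\end{proof}

\section{From binomial equations to the recursion}

\subsection{The divisor identity}

On $\ocX_\la$ the Taylor coefficient of $f$ of order $\la_1$ at $x_1$ is a
section $\tau$ of $\cL_1^{\otimes\la_1}$, homogeneous of weight~1. Put
$\la^+=(\la_1+1,\la_2,\dots,\la_r)$. We write $\la_J$, $\nu_J$, $\ka_I$ for
the subtuples indexed by $J$ and~$I$.

\begin{definition}\label{Def:comb}
A \emph{comb type} $\Gamma$ consists of a subset $J\subset\{1,\dots,r\}$
containing~$1$ and an unordered collection of triples $(\si_i,J_i,I_i)$,
$1\le i\le\ell$, with $|J|+\ell\ge3$. The sets $J_i$, possibly empty,
partition the complement of~$J$. The sets $I_i$ are nonempty and partition
$\{1,\dots,n\}$. The $\si_i$ are positive integers with sum $|\si|=|\la_J|$.
We set
\begin{equation}\label{Eq:comb}
D_\Gamma=\ocM_{|J|+\ell}\times\prod_{i=1}^\ell\ocX_{(\si_i,\la_{J_i})},
\end{equation}
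where the $i$th stratum is taken in the Hurwitz space with poles of orders
$\ka_{I_i}$.
\end{definition}

A point of $D_\Gamma$ is a \emph{central curve}, carrying the points $x_j$,
$j\in J$, together with $\ell$ maps called the \emph{teeth}. Attach the teeth
by their first marked points to the other $\ell$ marked points of the central
curve, and extend the map by zero. This embeds $D_\Gamma$ in $\ocH_{r|\ka}$ as
a subcone. In~\eqref{Eq:chart} we have $a_0=0$, and each tooth keeps its
coordinates $u_j,a_{j,i}$ and its finite group; a tooth with only two marked
points becomes an extra line. If $D_\Gamma$ is nonempty, the teeth of its
generic element have $K-|\la|$ unmarked zeros in total, all simple. In
particular, $D_\Gamma$ is empty for $|\la|>K$.

\begin{theorem}\label{Thm:div}
For $|\la|\le K$ we have the equality of cycles on $\ocX_\la$
$$
\dv\tau=[\ocX_{\la^+}]+\sum_\Gamma\si_1\cdots\si_\ell\,[D_\Gamma].
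$$
\end{theorem}

On $P\ocX_\la$ the coefficient $\tau$ is a section of
$\cL_1^{\otimes\la_1}\otimes\cO(1)$, which gives the cohomological relation.

\begin{corollary}
In the cohomology of $P\ocH_{r|\ka}$,
$$
(\xi+\la_1\psi_1)[P\ocX_\la]=[P\ocX_{\la^+}]
+\sum_\Gamma\si_1\cdots\si_\ell\,[PD_\Gamma].
$$
\end{corollary}

This is \cite[Corollary~3.4]{KLZ}. It is printed there with $-\xi$, but
applied with the sign given here. We work on the cone itself because some
$D_\Gamma$ lie in the zero section, as in Section~\ref{Ssec:ex}, and still
contribute to the recursion.

For $r=n=1$ there are no combs, and $\tau$ is a coordinate if $\la_1<K$ and
has no zeros if $\la_1=K$. So in proving Theorem~\ref{Thm:div} we may assume
$r+n\ge3$.

\subsection{Equations of a stratum with all zeros marked}

Suppose that $|\la|=K$. Give each marked point $p$ an order $d_p$, namely
$\la_i$ for $x_i$ and $-k_j$ for $y_j$, so that $\sum d_p=0$.

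Fix $C\in\ocM_{r+n}$ and a small ball $U$ around it. A \emph{unit} is a
nowhere vanishing holomorphic function on~$U$. The components and nodes of $C$
are the vertices $V$ and edges $E$ of a tree. Let $v_1$ be the component
containing $x_1$, and $v(j)$ the one containing~$y_j$. A node $e$ cuts $C$
into two halves, of total orders $\si_e\ge0$ and $-\si_e$. Denote the
components at $e$ in these halves by $e_-$ and $e_+$, respectively; if
$\si_e=0$, either choice will do.

For each $v\in V$ choose a section $o_v$ of the universal curve over $U$
through a smooth unmarked point of~$v$. The value
$$
c_v=f(o_v)
$$
is a holomorphic function on the chart~\eqref{Eq:chart}.

\begin{lemma}\label{Lem:eq}
For suitable $z_j$, smoothing parameters $\eps_e$ of the nodes, and units
$\gamma_e$, the functions $c_v,u_j$ identify the preimage of $\ocX_\la$ in the
chart with the analytic subspace $W\subset U\times\C^V\times\C^n$ defined by
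\begin{equation}\label{Eq:W}
c_{e_-}=\gamma_e\,\eps_e^{\si_e}\,c_{e_+}\quad(e\in E),\qquad\quad
c_{v(j)}=u_j^{k_j}\quad(1\le j\le n).
\end{equation}
On $W$, the section $\tau$ equals $c_{v_1}$ up to a unit.
\end{lemma}

\begin{proof}
\emph{The equations hold.} Let $w_v$ be a function on the curves of $U$ whose
only pole is a simple one at~$o_v$. On $C$ it is a coordinate on the component
$v$ and is constant on the others. Put
$$
g_v=\prod_p\bigl(w_v-w_v(p)\bigr)^{d_p}.
$$
This does not depend on the choice of~$w_v$. On a smooth curve, $g_v$ has
divisor $\sum d_p\,p$ and equals $1$ at $o_v$. Hence $f=c_vg_v$ on~$\cX_\la$.
If $p$ lies on $v$, then $w_v$ separates $p$ from the other marked points, so
$g_v$ has order exactly $d_p$ at $p$ over the whole of~$U$. For $p=x_1$ this
gives the claim about~$\tau$.

For $p=y_j$ it allows us to rescale $z_j$ by a unit so that $g_{v(j)}$ has
principal part $z_j^{k_j}+b_{j,1}z_j^{k_j-1}+\dots+b_{j,k_j-1}z_j$, with
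$b_{j,i}$ holomorphic on~$U$. Comparing $f=c_vg_v$ with~\eqref{Eq:chart}, we
get $c_{v(j)}=u_j^{k_j}$ and
\begin{equation}\label{Eq:inverse}
a_{j,i}=b_{j,i}\,u_j^i,\qquad a_0=c_{v_1}\,g_{v_1}(x_1).
\end{equation}

For a node $e$, add constants to $w=w_{e_-}$ and $w'=w_{e_+}$ so that each
vanishes at the pole of the other. Then $ww'$ has no poles, so it is a
function $\eps_e$ on~$U$. Since $w$ and $w'$ are coordinates on the two
branches at the node, $\eps_e$ is a smoothing parameter. Thus the $\eps_e$ are
part of a coordinate system on $U$, and the node $e$ persists exactly where
$\eps_e=0$. If $p$ is on the side of $e_-$, then $w(p)$ is a unit. On the
other side $w'(p)$ is a unit and $w(p)=\eps_e/w'(p)$. Evaluating
$f=c_{e_-}g_{e_-}$ at $o_{e_+}$, where $w=0$, gives
$$
c_{e_+}=c_{e_-}\prod_pw(p)^{d_p}=c_{e_-}\,\eps_e^{-\si_e}\cdot(\text{a unit}).
$$
So~\eqref{Eq:W} holds on $\cX_\la$.

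\smallskip
\emph{The equations suffice.} Let $W^\circ\subset W$ be the open subset where
all $\eps_e$ and $c_v$ are nonzero. As $(V,E)$ is a tree, a point of $W^\circ$
amounts to a smooth curve, a number $c_{v_1}\ne0$, and a choice of the simple
roots~$u_j$. So $W^\circ$ is smooth of dimension $\dim U+1$ and is isomorphic
to the preimage of $\cX_\la$ in the chart. Both this isomorphism and its
inverse~\eqref{Eq:inverse} are restrictions of holomorphic maps between the
ambient spaces. Hence the two closures are isomorphic. It remains to see that
$W^\circ$ is dense in $W$ and that $W$ is reduced.

For $S\subset E$, let $U_S\subset U$ be the locus where $\eps_e=0$ exactly for
$e\in S$. It has codimension~$|S|$. Over $U_S$ the equations with $e\notin S$
leave $|S|+1$ of the $c_v$ free, one for each component of the curve, and the
$u_j$ are determined up to finitely many choices. This makes $\dim U+1$
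parameters in all. Each $e\in S$ imposes on them a nontrivial linear equation:
\begin{equation}\label{Eq:linear}
c_{e_-}=0\quad\text{if }\si_e>0,\qquad\quad
c_{e_-}=\gamma_e\,c_{e_+}\quad\text{if }\si_e=0.
\end{equation}
Over $U_\varnothing$ the complement of $W^\circ$ is given by $c_{v_1}=0$.
Therefore $\dim(W\setminus W^\circ)\le\dim U$.

On the other hand, $W$ is defined by $|E|+n$ equations in a manifold of
dimension $\dim U+|E|+1+n$. So each of its irreducible components has
dimension at least $\dim U+1$. It follows that $W^\circ$ is dense and that $W$
is a complete intersection. A complete intersection has no embedded
components, so $W$, being generically smooth, is reduced.
\end{proof}

By continuity, the stable map given by a point of $W$ over $C$ equals $c_vg_v$
on the component~$v$. If $c_{v(j)}=0$, then by~\eqref{Eq:inverse} the extra
line at $y_j$ carries the function~$z^{k_j}$.

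\subsection{Zeros of $\tau$: proof of Theorem~\ref{Thm:div}}

\paragraph{All zeros marked.}
Let $|\la|=K$, so that $\ocX_{\la^+}$ is empty. Take a component $D$ of
$\dv\tau$ and apply Lemma~\ref{Lem:eq} to the curve $C$ under a generic point
of~$D$. Near this point, $D$ lies over $U_E$ and has dimension $\dim U$. By
the parameter count above, the equations~\eqref{Eq:linear} together with
$c_{v_1}=0$ have rank one. This means that
$$
e_-=v_1\quad\text{and}\quad\si_e>0\qquad\text{for every }e\in E.
$$
Thus the tree is a star with center $v_1$, possibly without edges.

For any such star, consider the divisor in $W$ where $c_{v_1}$ and all
$\eps_e$ vanish. At its generic points $c_v\ne0$ for $v\ne v_1$, and the
stable map is a comb with central curve~$v_1$. Its teeth are the components
$e_+$, where $f$ has order $\si_e$ at the node, and the extra lines with
$v(j)=v_1$, where $f$ has order~$k_j$. These orders add up to the sum of the
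$\la_i$ on $v_1$, because $\sum d_p=0$. The moduli of all components and the
factors $c_v$ are free, so these combs fill a dense subset of one~$D_\Gamma$.
Every nonempty $D_\Gamma$ occurs. Indeed, its generic teeth have no unmarked
zeros, so $|\ka_{I_i}|-|\la_{J_i}|=\si_i>0$, and its generic source curve
stabilizes to a star of the above kind.

Now put $c_{v_1}=0$ in~\eqref{Eq:W} near such a generic point. The $c_{e_+}$
are invertible, and the equations with $v(j)\ne v_1$ can be solved for~$u_j$.
What remains is
$$
\eps_e^{\si_e}=0\quad(e\in E),\qquad\quad u_j^{k_j}=0\quad(v(j)=v_1).
$$
These are powers of independent coordinates, one for each tooth. So the
multiplicity of $D_\Gamma$, which is the length of the zero scheme along it,
equals $\si_1\cdots\si_\ell$.

\paragraph{Forgetting simple zeros.}
Let $N=K-|\la|>0$. On a smooth source, $\tau$ is a nonzero linear form on the
sections of~\eqref{Eq:bundle}, and its kernel is the same space for~$\la^+$.
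Hence $\dv\tau=[\ocX_{\la^+}]+R$, where $R$ is supported on maps with a
singular source.

Put $\tilde\la=(\la,1,\dots,1)$, with $N$ new entries, and let
$\phi:\ocX_{\tilde\la}\to\ocX_\la$ forget the new points and stabilize the
map. Forgetful morphisms of stable maps are proper, and the new points lie in
$f^{-1}(0)$, away from the poles. So $\phi$ is proper. Its degree is $N!$, and
by \cite[Proposition~1.4]{F}
$$
N!\,\dv\tau=\phi_*\dv(\phi^*\tau).
$$
The Taylor coefficient $\tilde\tau$ on $\ocX_{\tilde\la}$ is the image of
$\phi^*\tau$ under the natural map of cotangent lines at $x_1$. This map is an
isomorphism wherever $\phi$ contracts no component. By the case already
proved, $\dv(\phi^*\tau)$ is therefore supported on the divisors
$D_{\tilde\Gamma}$ for~$\tilde\la$. There are three possibilities for the
generic central curve of $D_{\tilde\Gamma}$.

\begin{itemize}
\item It is contracted by~$\phi$. Then $x_1$ is its only old marked point and
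there is only one tooth. The image has a smooth source, so nothing is
contributed to~$R$.
\item It carries a new point and is not contracted. Moving this point does not
change the image, so $\phi_*[D_{\tilde\Gamma}]=0$.
\item It carries no new point. Then nothing is contracted, so $\phi^*\tau$ has
multiplicity $\si_1\cdots\si_\ell$. Erasing the new points turns
$\tilde\Gamma$ into a comb type $\Gamma$ for~$\la$. The $D_{\tilde\Gamma}$
over a given $D_\Gamma$ cover it with total degree $N!$, the number of ways to
label the unmarked zeros on the teeth.
\end{itemize}
Dividing by $N!$, we get $R=\sum_\Gamma\si_1\cdots\si_\ell\,[D_\Gamma]$. \qed

\begin{remark}
The remaining assertions of \cite[Theorem~3.3]{KLZ} are not needed here, but
they follow as well. Drop the conditions $1\in J$ and $|\si|=|\la_J|$ from
Definition~\ref{Def:comb}. Then a nonempty $D_\Gamma$ lies in $\ocX_\la$ if
and only if $|\si|\ge|\la_J|$, and by~\eqref{Eq:comb} its codimension is then
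$1+|\si|-|\la_J|$. The inequality is necessary because, by the argument
principle, a nearby function on a smooth curve has only $|\si|$ zeros near the
central curve. If it holds, take a generic comb and mark the unmarked zeros on
its teeth and $|\si|-|\la_J|$ more points on its central curve. The result is
a point of $W$ for $\tilde\la$, and $\phi$ takes it to the given comb.
\end{remark}

\subsection{Proof of the recursion}

Fix $\la,\nu,\ka$ with $(\la_1,\nu_1)=(s,m)$. Differentiate the equation of
Theorem~\ref{Thm:rec} with respect to
$t_{\la_2,\nu_2},\dots,t_{\la_r,\nu_r}$ and $q_{k_1},\dots,q_{k_n}$, and set
all variables to zero. In the last term, the Leibniz rule distributes the
indices $1,\dots,r$ into a set $J\ni1$ for $\Psi_{a,\ell}$, which forces
$a=|\la_J|$, and sets $J_i$ for the $\ell$ factors containing~$X$. It also
distributes the poles into sets $I_i$, which are nonempty because $X$ vanishes
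at $q=0$. The triples $(\si_i,J_i,I_i)$ are thus distinct, and $1/\ell!$
cancels their orderings. So the theorem is equivalent to the identities
\begin{multline}\label{Eq:coef}
\langle\la,\nu\rangle_\ka+s\,\langle\la,\nu^+\rangle_\ka
=\langle\la^+,\nu\rangle_\ka\\
+\sum_\Gamma\biggl(\int_{\ocM_{|J|+\ell}}\prod_{j\in J}\psi_j^{\nu_j}\biggr)
\prod_{i=1}^\ell\si_i\,
\bigl\langle(\si_i,\la_{J_i}),(0,\nu_{J_i})\bigr\rangle_{\ka_{I_i}},
\end{multline}
where $\nu^+=(\nu_1+1,\nu_2,\dots,\nu_r)$.

If $|\la|>K$, all terms vanish. If $r=n=1$, there are no combs,
and~\eqref{Eq:coef} says that raising $s$ by one
multiplies~\eqref{Eq:unstable} by $1-s/k$, which is true.

In all other cases, multiply the identity of Theorem~\ref{Thm:div} by
$\psi_1^{\nu_1}\cdots\psi_r^{\nu_r}$ and take degrees. By
Lemma~\ref{Lem:deg}(b) with $L=\cL_1^{\otimes s}$, the cycle $\dv\tau$ gives
the left-hand side of~\eqref{Eq:coef}. On the product~\eqref{Eq:comb}, each
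$\psi_j$ comes from the factor that carries~$x_j$. So by
Lemma~\ref{Lem:deg}(a) the other cycles give the right-hand side. This proves
Theorem~\ref{Thm:rec}. \qed

\end{document}
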